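# Learning on the Grassmann Manifold: Sharp Limits of Subspace Classification and Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many random $k$-dimensional subspaces can be told apart from $M$ noisy linear features when the subspaces are unknown and must be learned from samples, with or without labels. One explicit function $C$ governs the answer. With $a$ labeled samples per class, the misclassification probability jumps from zero to one when the logarithm of the number of classes crosses $MC(a/k)$. With $b$ further unlabeled samples per class, the fraction that can be labeled correctly jumps from one to zero when it crosses $M$ times the average of $C$ over $[a/k,(a+b)/k]$. The case $a=0$ is the sharp threshold for noisy subspace clustering. The results hold at every fixed noise level, for sublinear and linear $k$, and for every diverging sample size of order at most $k$. When samples are few compared with $k$, an unlabeled sample is worth exactly half of a labeled one.

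## I. Introduction

Many kinds of data lie close to a union of subspaces, one subspace per class. Nokleby, Rodrigues and Calderbank [1] asked how many $k$-dimensional subspaces can be distinguished from $M$ noisy linear features. They bounded the exponential growth rate of this number, which they named the classification capacity.

Their classifier is handed the subspaces. In practice the subspaces must be learned. The face experiment of [1] estimates them from training images, and estimation error is one of the reasons offered there for the gap between prediction and experiment. Often the samples carry no labels at all, and the task becomes subspace clustering [4]–[7].

In this paper we find the exact limits when the subspaces are unknown. We use two measures:

- The *classification capacity with training*, which counts the classes among which a new sample can be placed after seeing $a$ labeled samples from each.
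- The *clustering capacity*, which counts the classes into which $b$ unlabeled samples per class can be sorted, with or without the help of labeled ones.

### A. Summary of Results

Let $L$ be the number of classes and $\sigma^2$ the noise power.

In Section III we show that classification has a sharp threshold at $\log L=MC(a/k)$, with a strong converse. The function $C$ is elementary when $k=o(M)$, and is an explicit spectral integral otherwise. Simple classifiers reach the threshold. When $a=o(M)$ it suffices to choose the nearest span of training samples. In the remaining case it suffices to shrink the eigenvalues of each sample covariance and use a Gaussian likelihood.

In Section IV we prove our main result. Sorting the unlabeled samples has an all-or-nothing threshold at
$$\log L=M\cdot\frac kb\int_{a/k}^{(a+b)/k}C(t)\,dt .$$
Below it, almost every sample can be labeled correctly. Above it, no procedure labels a positive fraction correctly. Three consequences follow.

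- If $a+b=o(k)$, the threshold is proportional to $a+b/2$.
- If $b\ll k\ll M$, clustering without labels succeeds or fails according as $b$ is above or below $4(1+\sigma^2)^2(k/M)\log L$. Far fewer points than the subspace dimension can suffice.
- At low noise, about $(1/\sigma^2)^{(M-k)(b-k)/(2b)}$ subspaces can be clustered from $b>k$ points each.

### B. Prior Work

The capacity bounds of [1], and their extension to Kronecker-structured subspaces [2], assume known classes. Reference [3] gives sufficient conditions for a classifier with mismatched subspaces to succeed at low noise.

For subspace clustering, [4]–[7] prove sufficient conditions for particular efficient algorithms. On random subspaces these require $k$ to be smaller than $M$ by at least a factor logarithmic in the number of samples. Reference [8] studies phase transitions in a different model, with a fixed number of clusters and sparse means. We know of no earlier sharp threshold for the models treated here.

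Thresholds that compare $\log L$ with a mutual information are familiar from biometric identification [9] and database alignment [10]. Planted partitions with many clusters are studied in [11], and all-or-nothing transitions in [12]. In planted partition models the pairwise observations are independent given the partition. Here they are all functions of the same sample vectors. The relative value of labeled and unlabeled data was studied for two classes in [13].

The shrinkage function we use is due to Ledoit and Péché [14], and its link with Bayesian covariance estimation is discussed in [16]. Our converse needs more: the whole predictive distribution of a new sample must be close to Gaussian in relative entropy. We prove this in Lemmas 2 and 3. The step from information densities to error probabilities is standard [17].

### C. Notation

Logarithms are natural and limits are as $M\to\infty$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The density of $\mathcal N(0,\Gamma)$ is $\phi_\Gamma$, and $\phi=\phi_I$. Relative entropy is $D(\cdot\|\cdot)$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the model and on the ratio bounds in the hypotheses.

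## II. Preliminaries

### A. Problem Definition

Let $k\to\infty$ with $k/M\to\kappa\in[0,1)$, and put $\omega=M/k$. The noise power $\sigma^2>0$ is fixed, and $\log L=O(M)$. Given $\Sigma_l$, the samples of class $l$ are independent $\mathcal N(0,\Sigma_l)$ vectors in $\mathbb R^M$. The $\Sigma_l$ are unknown independent copies of
$$\Sigma=\sigma^2I+\omega\,V\,\mathrm{diag}(d_1,\dots,d_k)\,V^T. \tag{1}$$
Here $V$ is a uniformly random $M\times k$ matrix with orthonormal columns, independent of the power profile $d$.

**Assumption 1.** For a constant $K$, the $d_i$ lie in $[0,K]$, and $(\sqrt{d_i})_{i\le k}$ is a $(K/\sqrt M)$-Lipschitz function of a standard Gaussian vector. The empirical law of the $d_i$ converges in probability to a law $\nu_0$ with mean one. If $\kappa=0$, then $\nu_0=\delta_1$.

There are two main examples.

*Isotropic signals.* Take $d_i=1$. This is the fully random model of [4], with noise and Gaussian coefficients.

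*The ensemble of [1].* A sample is $y=\Phi x+z$, where $x\sim\mathcal N(0,UU^T)$, $z\sim\mathcal N(0,\sigma^2I)$, and $U$ has i.i.d. $\mathcal N(0,1/k)$ entries. If $\Phi$ has orthonormal rows, then (1) holds, and the $\sqrt{Md_i}$ are the singular values of a standard Gaussian $M\times k$ matrix. The largest $d_i$ exceeds $K>4$ with probability at most $e^{-M(\sqrt K-2)^2/2}$. Clipping the $d_i$ at a large $K$ therefore changes the whole experiment by $o(1)$ in total variation.

In the second example, no other feature matrix fixed in advance with $\|\Phi\|\le1$ does better. Indeed $\Phi=G\Phi_0$, where $\Phi_0$ has orthonormal rows and $\|G\|\le 1$. Its output can be simulated from that of $\Phi_0$ by applying $G$ and adding noise.

**Definition 1.** In *classification*, the learner receives $a$ labeled samples from each class, and one test sample from a uniformly random class. The probability of mislabeling the test sample, averaged over all the randomness, is $P_e$.

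**Definition 2.** In *clustering*, the learner receives $a\ge0$ labeled and $b$ unlabeled samples from each class, the latter in uniformly random order. It gives each unlabeled sample a label in $\{1,\dots,L\}$. Its *accuracy* is the fraction of correct labels, maximized over permutations of the label names. We write $n=a+b$.

When $a/k$ and $b/k$ converge, the corresponding *capacity* is the supremum of the $\rho$ for which $L=\lfloor e^{\rho M}\rfloor$ allows $P_e\to0$, or expected accuracy tending to one.

### B. The Capacity Function

The argument $t>0$ stands for the number of samples per class divided by $k$. Let $\nu$ be the limiting spectral law of $\Sigma$.

For $\kappa=0$, let $u=u(t)\in(0,1)$ solve $(\sigma^2+u)(1-u)=tu$, and put
$$C(t)=\frac12\log\frac{1+\sigma^2}{\sigma^2+u}. \tag{2}$$

For $\kappa>0$, put $\tau=\kappa t$. Let $S$ be the sample covariance of $j$ samples from one class, where $j/M\to\tau$, and let $(\lambda_i,u_i)$ be its eigenpairs. We use the following facts from [14], [15].

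- The empirical law of the $\lambda_i$ converges to a law $\mu$ that has no atoms in $(0,\infty)$.
- The measures $M^{-1}\sum_i(u_i^T\Sigma u_i)\delta_{\lambda_i}$ and $M^{-1}\sum_i(u_i^T\Sigma^{-1}u_i)\delta_{\lambda_i}$ converge weakly, in probability, to deterministic limits.

Since $\|S\|$ has bounded moments, integrals of polynomials converge in every $L^p$. Let $\xi$ be the density with respect to $\mu$ of the first limit in the second item. Put
$$C(t)=\frac12\log(1+\sigma^2)-\frac12\int\log\xi\,d\mu. \tag{3}$$

These objects are explicit for $\tau\ne1$ [14], [15]. Let $m(z)$ be the solution in the upper half-plane of
$$z=-\frac1m+\frac1\tau\int\frac{s\,d\nu(s)}{1+sm},$$
extended to the real axis. Then $\mu$ has density $\tau\operatorname{Im}m/\pi$ on $(0,\infty)$ and mass $[1-\tau]^+$ at zero. Moreover
$$\xi(\lambda)=\frac1{\lambda|m(\lambda)|^2}\quad(\lambda>0),\qquad \xi(0)=\frac{\tau}{(1-\tau)m(0)}\quad(\tau<1).$$

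Finally, let $\bar C(s,t)$ be the average of $C$ over $[s,t]$, and define
$$C_\infty=\frac12\log(1+\sigma^2)-\frac12\int\log s\,d\nu(s),\qquad
g=\begin{cases}\frac\kappa2(r-1-\log r),&\kappa>0,\\[2pt] \frac1{2(1+\sigma^2)^2},&\kappa=0,\end{cases}$$
where $r=(1+\sigma^2)^{-2}\int s^2d\nu(s)$. For $\kappa>0$ we have $r>1$, so $g>0$ in both cases.

### C. Information in a Set of Samples

Unless stated otherwise, the proofs rescale the data so that $E\Sigma=I$. This divides covariances by $1+\sigma^2+o(1)$.

We use three standard Gaussian inequalities. The first is the logarithmic Sobolev inequality [18]. For a smooth density $P$,
$$D(P\|\phi_\Gamma)\le\tfrac12\|\Gamma\|\,E_P\|\nabla\log(P/\phi_\Gamma)\|^2. \tag{4}$$
The second [19] concerns a locally Lipschitz function $F$ of a standard Gaussian vector. For $p\ge2$,
$$\|F-EF\|_p\lesssim\sqrt p\,\big\|\,\|\nabla F\|\,\big\|_p. \tag{5}$$
The third is the Hanson–Wright inequality combined with a net argument [20]. For a fixed symmetric $G$ and a standard Gaussian $M\times n$ matrix $Z$,
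$$\big\|\,\|Z^TGZ-(\operatorname{tr}G)I\|\,\big\|_p\lesssim\|G\|_F\sqrt{n+p}+\|G\|(n+p). \tag{6}$$

By Assumption 1 and (5), for a constant $m_->0$,
$$\Sigma\succeq m_-I,\qquad\|\Sigma\|\lesssim\omega,\qquad\operatorname{tr}\Sigma^2\lesssim\omega M,\qquad\|\operatorname{tr}\Sigma-M\|_p\lesssim\sqrt{p\omega}. \tag{7}$$

Let $p(Y)$ be the density of $j$ samples $Y=[y_1,\dots,y_j]$ from one class, averaged over $\Sigma$. Define
$$\iota(Y)=\log\frac{p(Y)}{\prod_i\phi(y_i)},\qquad I_j=E\,\iota(Y),\qquad c_j=I_{j+1}-I_j=E\,D\big(p(\cdot|Y)\,\|\,\phi\big).$$
Here $p(\cdot|Y)$ is the predictive density of another sample $y$ from the same class. Conditioning reduces entropy, so $c_j$ is nondecreasing. Hence $I_j$ is convex in $j$, with $I_0=0$.

For a covariance estimate $\hat\Sigma(Y)$, put $\hat\iota=\log(\phi_{\hat\Sigma}(y)/\phi(y))$. Then
$$c_j=E\hat\iota+E\,D\big(p(\cdot|Y)\,\|\,\phi_{\hat\Sigma}\big). \tag{8}$$

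**Lemma 1.** Let $\Psi=E[\Sigma^{-1}|Y]$. Then $\nabla\iota(Y)=(I-\Psi)Y$. Both $\Psi$ and $E[\Sigma|Y]$ are scalar on each eigenspace of $YY^T$. For $\Psi$, the scalar is a nonincreasing function of the eigenvalue.

*Proof.* The likelihood is proportional to $(\det\Sigma)^{-j/2}\exp(-\frac12\operatorname{tr}\Sigma^{-1}YY^T)$. Differentiating gives the gradient. The posterior is invariant under every orthogonal matrix that commutes with $YY^T$, which gives the second claim.

Let $v,v'$ be unit eigenvectors with eigenvalues $\lambda>\lambda'$, and put $x=v^T\Sigma^{-1}v-v'^T\Sigma^{-1}v'$. Swapping $v$ and $v'$ preserves the prior, changes $x$ to $-x$, and multiplies the likelihood by $e^{(\lambda-\lambda')x/2}$. Hence $E[x|Y]\le0$. ∎

## III. Classification Capacity

**Theorem 1.** Let $a\to\infty$ with $a=O(k)$, and fix $\epsilon>0$.

1. If $\log L\ge(1+\epsilon)MC(a/k)$, then $P_e\to1$ for every classifier.
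2. If $\log L\le(1-\epsilon)MC(a/k)$, then $P_e\to0$ for some classifier.

The function $C$ is continuous and nondecreasing. It satisfies $C(t)/t\to g$ as $t\to0$, and $C(t)\to C_\infty$ as $t\to\infty$.

The proof rests on evaluating $c_j$, which we do in two regimes.

### A. Samples Few Compared with the Number of Features

**Lemma 2.** We have $c_0\lesssim\omega$. Let $j\to\infty$ with $j=o(M)$ and $j/k\to t\in[0,\infty)$. Then $c_j/(\omega j)\to g$ if $t=0$, and $c_j/M\to C(t)$ if $t>0$. Moreover, let $\Pi$ project onto the span of $Y$. There are deterministic $x_1>x_2>0$ such that $\hat\Sigma=x_1\Pi+x_2(I-\Pi)$ gives $\hat\iota/c_j\to1$ in $L^1$.

*Proof.* **Captured energy.** Write $Y=\Sigma^{1/2}Z$ and $Q=Y(Y^TY)^{-1/2}$, so that $\Pi=QQ^T$. Then
$$Q^T\Sigma Q=(Z^T\Sigma Z)^{-1/2}(Z^T\Sigma^2Z)(Z^T\Sigma Z)^{-1/2}.$$
If $\kappa>0$, then (6) gives $\|Q^T\Sigma Q-rI\|\to0$ in probability.

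Suppose $\kappa=0$, and return for a moment to the original scale. Let $H=V^TZ$ and $G=\mathrm{diag}(d)$. In operator norm and in probability,
$$\frac{Z^T\Sigma Z}M=\sigma^2I+\frac{H^TGH}k+o(1),\qquad\frac{Z^T\Sigma^2Z}{\omega M}=\frac{H^TG^2H}k+o(1).$$
If $t=0$, then (6) gives $\operatorname{tr}(\Pi\Sigma)/(\omega j)\to1/(1+\sigma^2)$.

If $t>0$, replacing $G$ by $I$ changes $\operatorname{tr}(\Pi\Sigma)$ by $o(M)$, because $\|G-I\|_F^2=o(k)$ and $\|H\|^2=O(k)$. The Marchenko–Pastur equation gives $\sigma^2k^{-1}\operatorname{tr}(\sigma^2I+HH^T/k)^{-1}\to u(t)$. Hence $\operatorname{tr}(\Pi\Sigma)/M\to1-u(t)$.

Now rescale again. In every case the bounded variable $\operatorname{tr}(\Pi\Sigma)/(\omega j)$ converges to a positive constant. With $\theta=E\operatorname{tr}(\Pi\Sigma)$, we therefore have
$$\|\operatorname{tr}(\Pi\Sigma)-\theta\|_4=o(\omega j). \tag{9}$$
Put $x_1=\theta/j$ and $x_2=(M-\theta)/(M-j)$. Both are at least $m_-$, and $x_1>1>x_2$ for large $M$. We obtain
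$$E\hat\iota=-\tfrac12\big[j\log x_1+(M-j)\log x_2\big].$$
The limits above show that $E\hat\iota/(\omega j)\to g$ if $t=0$, and $E\hat\iota/M\to C(t)$ if $t>0$. For $\kappa=0$ this uses $j\log x_1\lesssim j\log\omega=o(\omega j)$.

**The predictive law is nearly Gaussian.** Write $v=Q^Ty$ and $w=(I-\Pi)y$. By the chain rule, the divergence in (8) is a term for $v$ plus a conditional term for $w$.

By convexity, the term for $v$ is at most
$$E\,D(\phi_{Q^T\Sigma Q}\|\phi_{x_1I})=\tfrac12E\big[j\log x_1-\log\det Q^T\Sigma Q\big].$$
This is $o(j)$ if $\kappa>0$, and $O(j\log\omega)$ if $\kappa=0$. In both cases it is $o(\omega j)$.

Given $(Y,v)$, the law of $w$ is rotation invariant in the orthogonal complement of the span. Its score is therefore parallel to $w$. By Lemma 1, the score equals $-E[w^T\Sigma^{-1}y\,|\,Y,y]\,w/\|w\|^2$. By (4) and Jensen's inequality, the term for $w$ is at most
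$$\frac{x_2}2E\frac{F^2}{\|w\|^2},\qquad F=\frac{\|w\|^2}{x_2}-w^T\Sigma^{-1}y.$$
Given $(Y,\Sigma)$, $F$ is a Gaussian quadratic form with variance $O(\omega M)$ and mean
$$\big[(\operatorname{tr}\Sigma-M)-(\operatorname{tr}(\Pi\Sigma)-\theta)\big]/x_2 .$$
Thus $\|F\|_4=O(\sqrt{\omega M})+o(\omega j)$. Also $E\|w\|^{-4}\lesssim M^{-2}$, since $\Sigma\succeq m_-I$. By Cauchy–Schwarz, the term for $w$ is $O(\omega)+o(\omega^2j^2/M)=o(\omega j)$.

So (8) gives $c_j=E\hat\iota+o(\omega j)$. The same computation with $j=0$ and $x_2=1$ gives $c_0\lesssim\omega$.

**Concentration.** Up to a constant, $2\hat\iota=(1-1/x_1)\|v\|^2+(1-1/x_2)\|w\|^2$. By (7) and (9), $\|v\|^2$ and $\|w\|^2$ deviate from their means by $o(\omega j)$ and $o(M)$ in $L^1$. Their coefficients are $O(1)$ and $O(\omega j/M)$. Hence $E|\hat\iota-E\hat\iota|=o(\omega j)$. ∎

### B. Samples Proportional to the Number of Features

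Here $\kappa>0$, so $\Sigma\preceq m_+I$ for a constant $m_+$. After rescaling, (3) reads $C(t)=-\frac12\int\log\xi\,d\mu$, with $m_-\le\xi\le m_+$.

**Lemma 3.** Let $j/k\to t>0$. Then $c_j/M\to C(t)$. For every continuous $f:[0,\infty)\to[m_-,m_+]$, the estimate $\hat\Sigma=f(S)$ gives, in $L^1$,
$$\frac{\hat\iota}M\to C_f:=\frac12\Big[1-\int\Big(\frac\xi f+\log f\Big)d\mu\Big].$$
Moreover $C_f\le C(t)$, and $C_f\to C(t)$ as $f\to\xi$ in $L^2(\mu)$.

*Proof.* Given $(Y,\Sigma)$, the variable $\hat\iota$ has variance $O(M)$ and mean
$$\tfrac12\big[\operatorname{tr}\Sigma-\operatorname{tr}(\Sigma f(S)^{-1})-\log\det f(S)\big].$$
This gives the limit $C_f$. The statements about $C_f$ hold because $\xi/f+\log f$ is minimized at $f=\xi$.

By (8), $\liminf c_j/M\ge C(t)$. For the reverse inequality it suffices to find, for each $\delta>0$, an $f$ for which the divergence in (8) is at most $(m_+\delta+o(1))M$.

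Let $S'=S+yy^T/j$ and $\Psi=E[\Sigma^{-1}|Y,y]$. The score of $p(\cdot|Y)$ at $y$ is $-\Psi y$. We show that it is nearly linear in $y$.

**Step 1: $\Psi$ is nearly a polynomial in $S'$.** By Lemma 1, $S'$ and $\Psi$ have joint eigenvalues $(\lambda_i,\psi_i)$, with $\psi_i$ nonincreasing in $\lambda_i$. For each integer $q\ge1$,
$$M^{-1}\operatorname{tr}(\Psi S'^q)=E\big[M^{-1}\operatorname{tr}(\Sigma^{-1}S'^q)\,\big|\,Y,y\big]$$
converges in $L^1$ to a constant.

Every subsequence has a further subsequence along which, almost surely, these moments converge, the spectral law of $S'$ tends to $\mu$, and $\|S'\|$ stays bounded. Consider any weak limit of the empirical law of the pairs $(\lambda_i,\psi_i)$ along it.

This limit is supported on a nonincreasing set and has first marginal $\mu$. Since $\mu$ has no atoms in $(0,\infty)$, the limit is carried there by the graph of a function $\psi$. The moments $\int\psi(\lambda)\lambda^q\,d\mu$ determine $\psi$ on $(0,\infty)$. So $\psi$ depends neither on the realization nor on the subsequence.

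Choose a polynomial $P$ with $\int(\psi-P)^2\lambda\,d\mu<\delta$. By exchangeability of the $j+1$ samples and uniform integrability,
$$E\|\Psi y-P(S')y\|^2=\frac j{j+1}E\operatorname{tr}\big[(\Psi-P(S'))^2S'\big]\le(\delta+o(1))M.$$

**Step 2: removing $y$ from the matrix.** Expanding $(S+yy^T/j)^qy$ expresses $P(S')y$ as a finite combination of the vectors $S^iy$. The coefficients are polynomials in the quantities $y^TS^iy/j$. These converge to constants in every $L^p$, because $M^{-1}\operatorname{tr}(\Sigma S^i)$ does. Hence there is a deterministic polynomial $\tilde P$ with
$$E\|\Psi y-\tilde P(S)y\|^2\le(\delta+o(1))M.$$

**Step 3: clipping.** Let $\Gamma=E[\Sigma|Y]$. We have $E[yy^T|Y]=\Gamma$ and $E[\Psi yy^T|Y]=E[\Sigma^{-1}yy^T|Y]=I$. So for every symmetric $G$ determined by $Y$,
$$E\big[\|\Psi y-Gy\|^2\,\big|\,Y\big]=E\big[\|\Psi y-\Gamma^{-1}y\|^2\,\big|\,Y\big]+\operatorname{tr}\big[(G-\Gamma^{-1})^2\Gamma\big].$$
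By Lemma 1, $\Gamma^{-1}$ is scalar on the eigenspaces of $S$, with values in $[1/m_+,1/m_-]$. Clipping $\tilde P$ to this interval therefore does not increase the error in Step 2.

Let $1/f$ be the clipped polynomial. Then (4) bounds the divergence in (8) by $\frac12m_+(\delta+o(1))M$. ∎

### C. Proof of Theorem 1

Lemmas 2 and 3 hold for every sequence with the stated limits. A diagonal argument therefore shows that $C$ is continuous and that $C(t)/t\to g$ as $t\to0$. Since $c_j$ is nondecreasing, so is $C$. Passing to subsequences gives
$$c_j=(1+o(1))MC(j/k)\asymp\omega j\qquad\text{whenever }j\to\infty,\ j=O(k). \tag{10}$$

For $\kappa=0$, the limit $C_\infty$ is immediate from (2). For $\kappa>0$, convexity gives $c_j\le E\,D(\phi_\Sigma\|\phi)$, so $C\le C_\infty$. As $t\to\infty$, $\|S-\Sigma\|\lesssim t^{-1/2}$ with probability tending to one. Taking for $f$ the identity clipped to $[m_-,m_+]$ then gives $C_f\to C_\infty$.

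We may assume that $a/k$ converges. Let $Y_l$ be the training set of class $l$, and let $Y$ be that of the true class. For each $\delta>0$, Lemma 2 or Lemma 3 supplies an estimate for which $\hat\iota/c_a$ converges in $L^1$ to a constant in $[1-\delta,1]$.

**Upper Bound:** Put $\iota^*=\log(p(y|Y)/\phi(y))$. The difference $\iota^*-\hat\iota$ has mean at most $(\delta+o(1))c_a$. Its negative part has mean at most one, since $Ee^{\hat\iota-\iota^*}=1$. Letting $\delta\to0$ shows that $\iota^*/c_a\to1$ in $L^1$.

Given all the training sets, a test sample of class $l$ has density $p(\cdot|Y_l)$. Sum over the decision regions, and bound this density by $Le^{-x}\phi$ where $\iota^*\le\log L-x$. This gives
$$1-P_e\le\Pr(\iota^*>\log L-x)+e^{-x}.$$
Take $x=\epsilon c_a/2$ and use (10).

**Lower Bound:** Choose the class that maximizes $\phi_{\hat\Sigma(Y_l)}(y)$. In the setting of Lemma 2, this is the class with the nearest training span.

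For a wrong class, $Y_l$ is independent of $y$, so $\phi_{\hat\Sigma(Y_l)}(y)/p(y)$ has mean one. Markov's inequality and the union bound give
$$P_e\le\Pr\Big(\hat\iota-\log\frac{p(y)}{\phi(y)}\le\log L+x\Big)+e^{-x}.$$
We have $E|\log(p(y)/\phi(y))|\le c_0+2=o(c_a)$. Take $\delta=\epsilon/4$ and $x=\epsilon c_a/4$. ∎

## IV. Clustering Capacity

**Theorem 2.** Let $b\to\infty$ and $a\ge0$, with $n=a+b=O(k)$. Fix $\epsilon>0$.

1. If $\log L\ge(1+\epsilon)M\bar C(a/k,n/k)$, then the expected accuracy of every procedure tends to zero.
2. If $\log L\le(1-\epsilon)M\bar C(a/k,n/k)$, then a labeling drawn from the posterior has expected accuracy tending to one. If $\liminf a/b>0$, this holds without permuting the label names.

Both parts follow from a single inequality for a posterior draw, Lemma 5 below. Put $\Lambda=(I_n-I_a)/b$. We first record three properties of this quantity.

First, sum (10) over $j$. The indices $j\le\sqrt b$ contribute $o(b\omega n)$, so
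$$\Lambda=(1+o(1))M\bar C(a/k,n/k)\asymp\omega n. \tag{11}$$
It therefore suffices to prove the theorem with $\Lambda$ as the threshold.

Second, convexity gives
$$I_j\le jI_n/n\le j\Lambda\quad(j\le n),\qquad I_{a+j}-I_a\le j\Lambda\quad(j\le b). \tag{12}$$
Also $I_j=o(\Lambda)$ for fixed $j$, because $c_j\le c_{\lfloor\sqrt n\rfloor}\lesssim\omega\sqrt n$.

Third, for each $\delta\in(0,1)$ there is $\eta>0$ such that, for large $M$,
$$I_j\le(1-\eta)j\Lambda\qquad\text{for all }j\le(1-\delta)n. \tag{13}$$
To see this, note that $I_j/j$ is nondecreasing, and equals $(1+o(1))M\bar C(0,j/k)$ when $j\to\infty$. The ratio $\bar C(0,(1-\delta)t)/\bar C(0,t)$ is continuous and tends to $1-\delta$ as $t\to0$. It is below one because $C$ is nondecreasing and positive, with $C(0+)=0$. So it is bounded away from one on bounded intervals.

### A. Uniform Concentration over Splittings

Let $A$ and $B$ be sets of $a$ and $b$ samples. A *splitting* $\mathcal P=(B_0;B_1,\dots,B_h)$ partitions $B$ into a possibly empty *own part* $B_0$ and $h\ge0$ nonempty *foreign parts*. There are at most $(b+1)^b$ splittings. Define
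$$T_{\mathcal P}=\iota(A\cup B_0)-\iota(A)+\sum_{i=1}^h\iota(B_i),\qquad
m_{\mathcal P}=I_{a+|B_0|}-I_a+\sum_{i=1}^hI_{|B_i|},$$
and let $\Delta(A,B)=\max_{\mathcal P}|T_{\mathcal P}-m_{\mathcal P}|$.

**Lemma 4.** If all the samples in $A\cup B$ come from one class, then
$$E\Delta(A,B)\lesssim\omega n\sqrt b\,\log^2b=o(b\Lambda).$$

*Proof.* Write the $n$ samples as $Y=\Sigma^{1/2}Z$, and put $p=b\log(b+1)$. For a subset $J$ of the columns, let $\Psi_J=E[\Sigma^{-1}|Y_J]$. By Lemma 1,
$$\|\nabla\iota(Y_J)\|_F^2=\sum_i\lambda_i(1-\psi_i)^2,$$
where $\lambda_i$ runs over the at most $|J|$ nonzero eigenvalues of $Y_JY_J^T$, and $0<\psi_i\le1/m_-$. The numbers $\lambda_i(1-\psi_i)$ are eigenvalues of
$$G_J=Y_J^T(I-\Psi_J)Y_J=E\big[Z_J^T(\Sigma-I)Z_J\,\big|\,Y_J\big].$$

A term with $\lambda_i\ge M/2$ is at most $2\|G_J\|^2/M$. A term with $\lambda_i<M/2$ is $O(M)$, and in that case $\|Y_J^TY_J-MI\|\ge M/2$. Hence
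$$\|\nabla\iota(Y_J)\|_F^2\lesssim\frac{|J|}M\Big(\|G_J\|^2+\|Y_J^TY_J-MI\|^2\Big).$$

We have $p\lesssim n\log b$ and $\omega n\lesssim M$. By (6), (7) and Jensen's inequality, both operator norms on the right have $L^{2p}$ norm $O(\sqrt{\omega Mn}\log b)$. So
$$\big\|\,\|\nabla\iota(Y_J)\|_F\big\|_{2p}\lesssim\sqrt{|J|\omega n}\,\log b .$$
The sets $A\cup B_0,B_1,\dots,B_h$ are disjoint, so their squared gradient norms add. Treating $\iota(A)$ separately, we get
$$\big\|\,\|\nabla_YT_{\mathcal P}\|_F\big\|_{2p}\lesssim n\sqrt\omega\,\log b .$$

The function $T_{\mathcal P}$ and the norm of its gradient are rotation invariant, so we may take $\Sigma$ diagonal. Then $T_{\mathcal P}$ is a function of $Z$ and of the Gaussian vector in Assumption 1. Its gradient in these variables has norm at most a constant times
$$\sqrt\omega\,\big(1+\|Z\|/\sqrt M\big)\,\|\nabla_YT_{\mathcal P}\|_F .$$
The $L^{2p}$ norm of $\|Z\|$ is $O(\sqrt{M\log b})$. Since $ET_{\mathcal P}=m_{\mathcal P}$, Hölder's inequality and (5) give
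$$\|T_{\mathcal P}-m_{\mathcal P}\|_p\lesssim\omega n\sqrt b\,\log^2b .$$
Taking the maximum over at most $e^p$ splittings costs a factor $e$ in $L^p$. ∎

### B. The Composition of a Posterior Draw

Let $A_l$ be the labeled samples of class $l$. The true labeling $\pi=(B^1,\dots,B^L)$ is uniform among the $\mathcal M=(bL)!/(b!)^L$ ordered partitions of the unlabeled samples into blocks of size $b$. For a set $B$ of $b$ unlabeled samples, put
$$R_l(B)=\exp\big(\iota(A_l\cup B)-\iota(A_l)\big).$$
The posterior probability of a labeling is proportional to the product of $R_l$ over its blocks.

Let $\pi'=(B'^1,\dots,B'^L)$ be a posterior draw, independent of $\pi$ given the data. Let $\mathcal P_l(B)$ be the splitting of $B$ according to true classes, with own part $B\cap B^l$.

**Lemma 5.** For every real function $G$ of the part sizes of a splitting,
$$\frac1L\sum_lE\,G\big(\mathcal P_l(B'^l)\big)\le\max_{\mathcal P}\big\{m_{\mathcal P}+G(\mathcal P)-(b-h)\log L\big\}-b[\Lambda-\log L]^++o(b\Lambda).$$
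The error term does not depend on $G$ or $L$.

*Proof.* Let $\mathcal Z=\mathcal M^{-1}\sum_{\pi'}\prod_lR_l(B'^l)$. Then $E\log\mathcal Z$ is the relative entropy, given the labeled samples, between the law of the unlabeled samples and the product of the densities $\phi$. So it is nonnegative.

Keeping only the true labeling, and using $\mathcal M\le L^{bL}$, gives a second lower bound. Together they yield
$$E\log\mathcal Z\ge bL[\Lambda-\log L]^+. \tag{14}$$

Put $X_l(B)=G(\mathcal P_l(B))-\Delta(A_l,B)$. By Jensen's inequality, conditionally on $\pi$ and the data,
$$E\sum_lX_l(B'^l)\le E\log\Big(\mathcal M^{-1}\sum_{\pi'}\prod_lR_l(B'^l)e^{X_l(B'^l)}\Big)-E\log\mathcal Z. \tag{15}$$
Now drop the requirement that the blocks be disjoint, and use $(bL)!\ge(bL/e)^{bL}$. The argument of the first logarithm is then at most $e^{bL}\prod_lW_l$, where
$$W_l=\frac{b!}{(bL)^b}\sum_{|B|=b}R_l(B)e^{X_l(B)} .$$

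The $W_l$ are dependent. However, the logarithm of their product is a sum, so we need only bound each $EW_l$.

Condition on $\pi$, fix $B$, and let $\mathcal P=\mathcal P_l(B)$. Different classes are independent, so $(A_l,B)$ has density $p(A_l\cup B_0)\prod_{i\ge1}p(B_i)$. Moreover
$$R_l(B)=\frac{p(A_l\cup B)}{p(A_l\cup B_0)\prod_{i\ge1}p(B_i)}\;e^{T_{\mathcal P}},\qquad T_{\mathcal P}-\Delta(A_l,B)\le m_{\mathcal P}.$$
The fraction has mean one. Hence $E[R_l(B)e^{X_l(B)}\,|\,\pi]\le e^{m_{\mathcal P}+G(\mathcal P)}$.

The factor $b!$ turns the sum defining $W_l$ into a sum over ordered $b$-tuples of distinct samples. At most $L^hb^b$ tuples induce a given splitting of the $b$ positions with $h$ foreign parts. Therefore
$$\log EW_l\le b\log(b+1)+\max_{\mathcal P}\big\{m_{\mathcal P}+G(\mathcal P)-(b-h)\log L\big\}.$$

Insert this and (14) into (15), using $E\log W_l\le\log EW_l$. The draw $\pi'$ has the same joint law with the data as $\pi$, so Lemma 4 gives $E\Delta(A_l,B'^l)=o(b\Lambda)$. Finally, $b+b\log(b+1)=o(b\Lambda)$ by (11). ∎

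### C. Proof of Theorem 2

**Upper Bound:** Suppose $\log L\ge(1+\epsilon)\Lambda$. By convexity, $I_j\le c_0+(j-1)\Lambda n/(n-1)$ for $1\le j\le n$. Also $b-h=|B_0|+\sum_{i\ge1}(|B_i|-1)$. With (12), these give
$$m_{\mathcal P}\le(b-h)\Lambda+2\Lambda+bc_0=(b-h)\Lambda+o(b\Lambda).$$

Apply Lemma 5 with $G=\epsilon\Lambda(b-h)$. If $h_l$ is the number of foreign parts of $B'^l$, we obtain $\sum_lE(b-h_l)=o(bL)$. In words, a typical block of the posterior draw takes almost all its samples from different classes.

Let $O_\pi$ be the $bL\times bL$ matrix that indicates whether two unlabeled samples share a class under $\pi$. No part of $B'^l$ has more than $b-h_l+1$ elements, so
$$E\big\|E[O_\pi\,|\,\text{data}]\big\|_F^2=E\langle O_\pi,O_{\pi'}\rangle\le\sum_lb\,E(b-h_l+1)=o(Lb^2).$$

Now take any procedure, and fix $q\ge1$. At most $L/q$ of its clusters have more than $qb$ members. Under any naming of the labels, these contain at most $bL/q$ correctly labeled samples.

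Let $\hat O$ be the same-cluster matrix of the remaining clusters. Then $\|\hat O\|_F^2\le qLb^2$, so Cauchy–Schwarz gives $E\langle\hat O,O_\pi\rangle=o(Lb^2)$.

Suppose these clusters contain $x_1,x_2,\dots$ correctly labeled samples under the best naming. Then $\sum_ix_i^2\le\langle\hat O,O_\pi\rangle$, and hence
$$E\sum_ix_i\le\big(L\,E\langle\hat O,O_\pi\rangle\big)^{1/2}=o(bL).$$
The expected accuracy is thus at most $1/q+o(1)$, and $q$ is arbitrary.

**Lower Bound:** Suppose $\log L\le(1-\epsilon)\Lambda$. Fix $\delta\in(0,1/2)$, take $\eta$ from (13), and put $\eta'=\min\{\eta,\epsilon\}/2$. For large $M$,
$$I_j+\log L\le(1-\eta')j\Lambda\qquad\text{for }1\le j\le(1-\delta)n. \tag{16}$$
For $j\ge2/\eta$ this follows from (13). For smaller $j$ it follows from $I_j=o(\Lambda)$.

At most one foreign part has more than $(1-\delta)n$ elements. If its size is $j$, then $I_j+\log L\le(j+1)\Lambda$ by (12). So every splitting satisfies
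$$m_{\mathcal P}+h\log L\le(b+1)\Lambda .$$

Call a splitting *scattered* if $|B_0|\le(1-\delta)b$ and no foreign part has more than $(1-\delta)n$ elements. For such a splitting, (12) and (16) give
$$m_{\mathcal P}+h\log L\le b\Lambda-\eta'\delta b\Lambda .$$

Apply Lemma 5 with $G=\eta'\delta b\Lambda$ on scattered splittings and $G=0$ on the others. Its right side is at most $\Lambda+o(b\Lambda)=o(b\Lambda)$. So the expected fraction of scattered blocks in $\pi'$ tends to zero.

Every other block takes more than $(1-\delta)b$ samples from a single class. These classes are distinct, because $\delta<1/2$. The expected accuracy is therefore at least $1-\delta-o(1)$, and $\delta$ is arbitrary.

If $\liminf a/b>0$, take $\delta$ small enough that $b\le(1-\delta)n$. No foreign part can then be large, so a block that is not scattered consists mostly of its own part. ∎

### D. Consequences

**Corollary 1.** If $k=o(M)$, the clustering capacity without labels, at $b/k\to t>0$, is
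$$\bar C(0,t)=\frac12\log\frac{1+\sigma^2}{\sigma^2+u}-\frac{u-1-\log u}{2t},\qquad u=u(t).$$

*Proof.* Since $t=(\sigma^2+u)(1-u)/u$, the function $tC(t)-\frac12(u-1-\log u)$ has derivative $C(t)$. It vanishes as $t\to0$. ∎

**Corollary 2.** If $n=o(k)$, the threshold in Theorem 2 is
$$\log L=(1+o(1))\,g\,\frac Mk\Big(a+\frac b2\Big).$$

*Proof.* Use $C(t)/t\to g$. ∎

This regime is not confined to exponentially many classes. When $\kappa>0$ and $L$ is a power of $M$, the critical number of samples per class is of order $\log M$.

**Corollary 3.** Suppose $\min_id_i\ge d_-$ with probability tending to one, for a constant $d_->0$. This holds in both examples of Section II-A. As $\sigma\to0$,
$$C(t)=\begin{cases}O(1),&t<1,\\ \frac{1-\kappa}2\log(1/\sigma^2)+O(1),&t>1,\end{cases}
\qquad\frac{\bar C(0,t)}{\frac12\log(1/\sigma^2)}\to(1-\kappa)\Big[1-\frac1t\Big]^+ .$$

*Proof.* For $\kappa=0$, use (2). For $\kappa>0$, work in the original scale. Write $Y=X+\sigma W$ and $X=UH$, where $UU^T=\Sigma-\sigma^2I$ and $H,W$ are standard Gaussian.

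Let $t<1$. Given $X$, the law of $UU^T$ is invariant under rotations that fix the span of $X$. Its conditional mean is thus block diagonal, and scalar on the complement of that span.

With $d_*=\min_id_i$, the matrix $UU^T$ is at least $\omega d_*$ on the span. Its trace on the complement is at least $\omega d_*(k-j)$. Hence
$$E[\Sigma|X,W]\succeq(1-j/k)\,E[d_*|X]\,I .$$
Since $S$ is a function of $(X,W)$, it follows that $\xi\ge(1-t)d_-$. So $C(t)=O(1)$.

Let $t>1$. For some $K_1=K_1(\kappa,t)$, we have $\|W\|^2\le K_1j$ and $HH^T\succeq(j/K_1)I$ with probability tending to one. Because $X$ has rank $k$, at least $M-k$ eigenvalues of $S$ are at most $K_1\sigma^2$.

A unit eigenvector $v$ with eigenvalue at most $2K_1\sigma^2$ satisfies $\|X^Tv\|\le3\sigma\sqrt{K_1j}$. Hence $v^T\Sigma v\le(1+9K_1^2)\sigma^2$. So $\xi=O(\sigma^2)$ on a set of $\mu$-measure at least $1-\kappa$, and $\xi=O(1)$ elsewhere. This gives the lower bound on $C(t)$.

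The upper bound is $C\le C_\infty$. The statement about $\bar C$ follows by dominated convergence. ∎

The factor $(1-\kappa)/2$ is the one in the upper bound of [1] for known subspaces. Corollary 3 shows that a learner keeps all of it with slightly more than $k$ labeled samples per class, and none of it with slightly fewer.

## V. Numerical Results

The table evaluates (2) and Corollary 1 for $k=o(M)$ and $\sigma^2=0.1$, in nats per feature. The entries are values of the formulas, not simulations.

| Samples per class, divided by $k$ | 0.5 | 1 | 2 | 5 | $\infty$ |
|---|---|---|---|---|---|
| Classification, $C(t)$ | 0.245 | 0.545 | 0.893 | 1.090 | 1.199 |
| Clustering, $\bar C(0,t)$ | 0.116 | 0.255 | 0.504 | 0.816 | 1.199 |

With $k$ labeled samples per class, the capacity is less than half of its value for known subspaces. With $5k$ it is about 91% of that value.

Unlabeled data can decide the outcome. The table gives $\bar C(1,5)\approx0.956$, while $C(1)\approx0.545$. At any rate between these two numbers, $k$ labeled samples per class almost never classify a test sample correctly. After $4k$ unlabeled samples per class are added, almost all of the added samples can be labeled correctly.

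## VI. Conclusion

We have found sharp limits for classifying and clustering random subspaces that must be learned from noisy linear features. The information that earlier samples carry about the next one determines both limits. Its current value is the threshold for classification, and its average over the unlabeled samples is the threshold for clustering.

The results assume Gaussian signals, isotropically drawn linear subspaces, features fixed in advance, and, for clustering, equal class sizes. They concern almost exact labeling rather than exact labeling. The classifiers of Theorem 1 are efficient, but the posterior draw in Theorem 2 is not known to be. How close an efficient algorithm can come to the clustering capacity remains open.
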